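\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm,algorithmicx,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Short Proofs for the Alternating Stock Size Problem\\ and the Gasoline Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ positive and $n$ negative numbers with total zero must be arranged alternately so that their prefix sums span as short an interval as possible. This is the {\em alternating stock size problem}. If the order of the negative numbers is prescribed, it is the {\em gasoline problem}. Newman, R\"oglin and Seif gave a $1.79$-approximation for the first problem and a $2$-approximation for the second. We give short, self-contained proofs of both theorems.

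For the alternating stock size problem, one greedy balancing loop and an averaging argument suffice. They also improve the ratio to $5/3$.

For the gasoline problem, we round the same linear program with the same guarantee, but without transforming its solution. The algorithm carries one number along and always selects the unused value nearest to the midpoint of that number and the next fractional value. Its analysis is a single convexity inequality that telescopes.
\end{abstract}

\section{Introduction}

Consider a depot that has to accept a list of deliveries and serve a list of orders. The quantities are known, and the depot may choose the sequence in which it handles them. It starts and ends empty, and it can serve an order only from what it has in stock. How small can the depot be?

This is the {\em stock size problem}, for which Kellerer, Kotov, Rendl and Woeginger gave a $3/2$-approximation~\cite{KKRW}. Formally, the input consists of two multisets $X$ and $Y$ of positive integers with equal sums. An {\em $x$-job} adds an element of $X$ to the stock, and a {\em $y$-job} removes an element of $Y$. The {\em weight} of a sequence of jobs is the sum of its $x$-jobs minus the sum of its $y$-jobs, so the stock at any moment is the weight of the prefix processed so far. We write $\mu_x=\max X$, $\mu_y=\max Y$ and $\mu=\max\{\mu_x,\mu_y\}$. In each problem below, the optimal value $\OPT$ is at least $\mu$, because one job changes the stock by~$\mu$.

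Newman, R\"oglin and Seif~\cite{NRS} introduced two variants of this problem and proved one main theorem about each. We reprove both. The two proofs are independent of each other, and the only outside result they use is that linear programs can be solved in polynomial time.

\subsection{The Alternating Stock Size Problem}

In the first variant, $|X|=|Y|=n$, and deliveries and orders must take turns.

\begin{definition}
A feasible solution to the {\em alternating stock size problem} is an ordering of all jobs that starts with an $x$-job, alternates between $x$-jobs and $y$-jobs, and never has negative stock. Its value, which is to be minimized, is the maximum stock.
\end{definition}

Theorem~1 of~\cite{NRS} gives a $1.79$-approximation. That algorithm evaluates a lower bound and distinguishes three cases. In the hard case, it builds groups of jobs with weights in a prescribed window. An induction shows that the supply of small jobs lasts until the end, provided that a parameter satisfies a quadratic inequality.

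In Section~\ref{sec:alternating}, we allow the supply to run out. We always spend small jobs on the heaviest group. If none are left, then the groups that matter have nearly equal weights, and their average can be compared directly with an optimal solution. This removes the induction, the parameter and the case distinction in the algorithm. The resulting solution has value at most $\OPT+\frac23\mu\le\frac53\OPT$.

\subsection{The Gasoline Problem}

The second variant comes from a puzzle of Lov\'asz~\cite{Lov} about a car on a circular track. The $y$-jobs are the stretches of road, the $x$-jobs are gas stations to be placed between them, and we want a small tank.

\begin{definition}
In the {\em gasoline problem}, we are given $x_1\ge\dots\ge x_n$ and a fixed sequence $y_1,\dots,y_n$. The task is to choose a permutation $\pi$ that minimizes the difference between the largest and the smallest prefix weight of $x_{\pi(1)},y_1,\dots,x_{\pi(n)},y_n$.
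\end{definition}

Theorem~2 of~\cite{NRS} rounds a linear programming relaxation with a one-sided additive error of $\mu_x$, which gives a $2$-approximation. The proof transforms a doubly stochastic matrix into a normal form, bounds the number of transformation steps, describes the connected components of an associated sequence of graphs, and tracks the rounding error in each component.

None of these steps is needed in Section~\ref{sec:gasoline}. If $z_j$ is the fractional amount of gasoline in position $j$ and $c$ is a carry, initially $x_1$, we place there the unused value $r$ nearest to $(c+z_j)/2$ and replace $c$ by $c+z_j-r$. Convexity keeps the carry between $x_n$ and $x_1$, and the theorem follows. The same rule also yields the $3$-approximation of~\cite{NRS} for the slated stock size problem (Section~\ref{sec:slated}).

\subsection{Related Work}

The closest work is~\cite{NRS}, whose statements we cite by their numbers in the arXiv version. We know of no other proof of either theorem.

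Section~\ref{sec:alternating} keeps several earlier ideas. Batches, their greedy sequencing, and lower bounds from a barrier between big and small jobs are due to Kellerer et al.~\cite{KKRW}. Newman et al.\ adapted them to alternating sequences, and they also introduced the pairing we use and the idea of attaching pairs of small jobs to a heavy pair. Our Lemma~\ref{lem:sequence} is a version of \cite[Lemma~3]{KKRW} and \cite[Lemma~5]{NRS}, and our Lemma~\ref{lem:lower} is a simplified form of \cite[Lemma~3]{NRS}. We prove both in full. The new part is the construction of the batches and its analysis, which is in the spirit of Graham's list scheduling~\cite{Gra}.

In Section~\ref{sec:gasoline}, the linear program and the error bound of Lemma~\ref{lem:round} are those of~\cite{NRS} (see the proof of Lemma~12 there). To our knowledge, the rounding rule and its analysis are new. Passing a rounding error on to the next position is familiar from error diffusion~\cite{FS}. Replacing two fractional values by a rounded value and a remainder is the basic step of pivotal sampling~\cite{DT}. The test functions in our proof are the classical ones from the theory of majorization~\cite{HLP}.

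Nikoleit et al.~\cite{NANR} discuss an iterative rounding heuristic for the gasoline problem, studied by Rajkovi\'c and by Lorieau. They report that its conjectured ratio of $2$ is unproved and that beating the ratio $2$ is open. Maga~\cite{Mag} rounds a doubly stochastic matrix to a permutation matrix with error at most $\frac12\lceil\log_2 n\rceil$ in all two-dimensional prefix sums. Applied directly to the gasoline problem, this loses a logarithmic factor.

\section{An Algorithm for the Alternating Stock Size Problem}\label{sec:alternating}

We first show that it is enough to split the jobs into groups of small weight. We then pair the jobs, derive a lower bound from the pairing, and merge pairs into groups.

\subsection{Sequencing Batches}

A {\em batch} is an alternating sequence of jobs that starts with an $x$-job and ends with a $y$-job.

\begin{definition}
For $q\ge0$, a {\em $q$-batch} is a batch of one of the following two kinds:
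\begin{enumerate}
\item[(i)] a {\em negative pair} $(x,y)$ with $0<y-x\le q$,
\item[(ii)] a {\em nonnegative batch}, which has weight at most $q$ and all prefix weights in $[0,\mu]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sequence}
Any partition of the jobs into $q$-batches can be ordered into a feasible solution of value at most $\mu+q$.
\end{lemma}

\begin{proof}
When the stock is $S$, process a remaining negative pair $(x,y)$ with $y-x\le S$ if there is one, and any remaining nonnegative batch otherwise. The remaining batches have total weight $-S$, so if all of them are negative, each of them can be processed. Thus the procedure never gets stuck, and the stock stays nonnegative.

Suppose that a nonnegative batch starts at stock $S$. If a negative pair $(x,y)$ remains, then $S<y-x\le q$. If none remains, then $-S\ge0$, so $S=0$. In both cases, the stock during this batch is at most $q+\mu$.

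A negative pair $(x,y)$ starts at positive stock, so some nonnegative batch precedes it. The last such batch started at a stock below $y-x$ and added at most $q$. Hence the pair starts below $y-x+q$, and its peak is below $y+q\le\mu+q$.
\end{proof}

\subsection{The Pairing and a Lower Bound}\label{sec:pairing}

Scale the input so that $\mu=3$, and call a job {\em big} if it is larger than $2$. Let $k$ be the number of big $x$-jobs. We may assume that at most $k$ of the $y$-jobs are big. Indeed, exchanging the roles of $X$ and $Y$ and reading a solution backwards gives the same stock levels in reverse order.

Number the jobs so that
\[
x_1\ge\dots\ge x_k>2,\qquad x_{k+1}\le\dots\le x_n\le2,\qquad y_1\ge\dots\ge y_n.
\]
Note that the $x$-jobs that are not big are listed in {\em increasing} order. The pair $(x_i,y_i)$ has weight $d_i=x_i-y_i$. For $i\le k$ we have $d_i>-1$. For $i>k$ neither job is big, so $|d_i|\le2$. We call $(x_j,y_j)$ a {\em spare pair} if $j>k$ and $d_j<0$. For $1\le s\le k$, let
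\[
D_s=\sum_{i=s}^k d_i+\sum_{j=k+1}^n\min\{d_j,0\}
\]
be the total weight of the pairs $s,\dots,k$ and all spare pairs.

\begin{lemma}\label{lem:lower}
For $1\le s\le k$, we have $D_s\le(k-s+1)(\OPT-2)$.
\end{lemma}

\begin{proof}
An optimal solution starts and ends with stock zero, so we can write it around a circle. Cut the circle just before each big $x$-job. This gives $k$ batches, each with exactly one big $x$-job. The stock at every cut lies in $[0,\OPT-2]$, so each of these batches has weight at most $\OPT-2$.

At most $s-1$ of them contain one of the jobs $y_1,\dots,y_{s-1}$. Choose $k-s+1$ that do not. For some $p\ge0$, the chosen batches consist of $k-s+1$ big $x$-jobs, $p$ other $x$-jobs, and $k-s+1+p$ of the jobs $y_s,\dots,y_n$. By our numbering, their total weight is at least
\[
\sum_{i=s}^{k}x_i+\sum_{i=k+1}^{k+p}x_i-\sum_{i=s}^{k+p}y_i\;=\;\sum_{i=s}^{k+p}d_i\;\ge\;D_s.\qedhere
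\]
\end{proof}

\subsection{A 5/3-Approximation Algorithm}

The algorithm uses the spare pairs to lighten the heaviest batches.

\begin{algorithm}[H]
\caption{$5/3$-approximation}\label{alg:alt}
\begin{algorithmic}[1]
\State Scale and number the jobs as in Section~\ref{sec:pairing}, and let $B_i=(x_i,y_i)$ for all $i$.
\While{some batch has weight above $2$ and some spare pair is still a batch by itself}
  \State Move that spare pair to the end of a batch of maximum weight.
\EndWhile
\State \Return the batches, ordered as in Lemma~\ref{lem:sequence}.
\end{algorithmic}
\end{algorithm}

It takes $O(n\log n)$ arithmetic operations if we keep the batches in a heap during the loop and sort the negative pairs by weight before the last step.

\begin{theorem}\label{thm:alt}
Algorithm~\ref{alg:alt} returns a feasible solution to the alternating stock size problem of value at most $\OPT+\frac23\mu\le\frac53\OPT$. In particular, it is a $1.79$-approximation.
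\end{theorem}

\begin{proof}
Let $q$ be the larger of $2$ and the maximum weight of a batch after the loop. We first check that all final batches are $q$-batches. For a single pair this holds because $d_i\ge-2$. If a spare pair $(x_j,y_j)$ is appended to $B_i$ when $B_i$ has weight $w$, then $2<w\le d_i$, so $i\le k<j$ and $x_j<y_j\le y_i$. The two new prefix weights therefore satisfy
\[
0<w+d_j\le w+x_j\le d_i+y_i=x_i\le3,
\]
as required. By Lemma~\ref{lem:sequence}, the output is feasible and has value at most $3+q$. It remains to show that $q\le\OPT-1$.

If $q=2$, this follows from $\OPT\ge3$. If $q>2$, then the loop has moved every spare pair. Weights only decrease, so some index $s$ has $d_s\ge q$. Take the smallest one, and note that $s\le k$. A batch that received a spare pair was a heaviest batch at that time, so it had weight at least $q$. Hence all spare pairs went to $B_s,\dots,B_k$, and these batches have total weight exactly $D_s$.

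Consider any one of $B_s,\dots,B_k$. Without its last job it has weight above $2$: either it is then a single big $x$-job, or it already had weight above $2$ when its last pair was appended. Its last job is some $y_j$ with $j\ge s$, and $y_j\le y_s=x_s-d_s\le3-q$. So the batch has weight above $2-(3-q)=q-1$. Averaging and applying Lemma~\ref{lem:lower}, we obtain
\[
q-1<\frac{D_s}{k-s+1}\le\OPT-2.\qedhere
\]
\end{proof}

\section{The Gasoline Problem}\label{sec:gasoline}

We return to the unscaled input and the numbering $x_1\ge\dots\ge x_n$. The relaxation from~\cite{NRS} has as variables two numbers $\alpha,\beta$ and a doubly stochastic matrix $Z=(z_{ij})$, that is, a nonnegative $n\times n$ matrix whose rows and columns sum to $1$. Writing $z_j=\sum_i z_{ij}x_i$ for the amount placed in position $j$, it minimizes $\beta-\alpha$ subject to
\begin{equation}\label{eq:lp}
\sum_{j=1}^k z_j-\sum_{j=1}^{k-1}y_j\le\beta
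\qquad\text{and}\qquad
\sum_{j=1}^k z_j-\sum_{j=1}^{k}y_j\ge\alpha
\qquad(1\le k\le n).
\end{equation}
For a permutation matrix, these constraints say that all prefix weights lie in $[\alpha,\beta]$. The optimal value of the linear program is therefore at most $\OPT$.

We need only one fact about $Z$. For every convex function $f$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_{j=1}^n f(z_j)\le\sum_{j=1}^n\sum_{i=1}^n z_{ij}f(x_i)=\sum_{i=1}^n f(x_i).
\end{equation}

\subsection{Rounding}

The following procedure computes an ordering $r_1,\dots,r_n$ of $X$. Ties are broken arbitrarily, and $R$ denotes the corresponding permutation matrix.

\begin{algorithm}[H]
\caption{Midpoint rounding}\label{alg:round}
\begin{algorithmic}[1]
\State Set $c_0=x_1$.
\For{$j=1$ to $n$}
  \State Let $r_j$ be an unused element of $X$ nearest to $m_j=(c_{j-1}+z_j)/2$.
  \State Set $c_j=c_{j-1}+z_j-r_j$.
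\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:gas}
If $(Z,\alpha,\beta)$ is feasible for the linear program, then so is $(R,\alpha,\beta+\mu_x)$. In particular, rounding an optimal solution of the linear program gives, in polynomial time, a solution to the gasoline problem of value at most $\OPT+\mu_x\le2\,\OPT$.
\end{theorem}

The theorem rests on the following bound on the prefix errors.

\begin{lemma}\label{lem:round}
For every $k\in\{1,\dots,n\}$, we have $0\le\sum_{j=1}^k(r_j-z_j)\le x_1-x_n$.
\end{lemma}

\begin{proof}
Fix $k$. The sum equals $x_1-c_k$, so we must show that $x_n\le c_k\le x_1$. Let $f$ be either of the convex functions
\begin{align*}
f(u)&=\max\{u-t,0\}\quad\text{with } t=\max\{r_k,\dots,r_n\},\\
f(u)&=\max\{t-u,0\}\quad\text{with } t=\min\{r_k,\dots,r_n\}.
\end{align*}

Let $j\le k$. The points $r_j$ and $c_j$ have midpoint $m_j$. The value $t$ was available in step $j$, so it does not lie strictly between them, as it would then be nearer to $m_j$ than $r_j$ is. Thus $f$ is affine between $r_j$ and $c_j$. Together with convexity, this gives
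\[
f(r_j)+f(c_j)=2f(m_j)\le f(z_j)+f(c_{j-1}).
\]
Sum over $j=1,\dots,k$. Since $f$ is nonnegative and vanishes at $r_{k+1},\dots,r_n$, we get
\[
f(c_k)-f(c_0)\le\sum_{j=1}^k\bigl(f(z_j)-f(r_j)\bigr)\le\sum_{j=1}^n\bigl(f(z_j)-f(r_j)\bigr)\le0,
\]
where the last inequality is~\eqref{eq:jensen}. Hence $f(c_k)\le f(x_1)$. For the first function, this gives $c_k-t\le x_1-t$, so $c_k\le x_1$. For the second, it gives $t-c_k\le0$, so $c_k\ge t\ge x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
By Lemma~\ref{lem:round}, replacing $Z$ by $R$ increases each left-hand side in~\eqref{eq:lp} by an amount in $[0,\mu_x]$. This is the first claim. The second follows because $\mu_x\le\OPT$ and an optimal solution of the linear program has $\beta-\alpha\le\OPT$.
\end{proof}

The first claim uses nothing about the $y_j$. It therefore also covers the versions considered in~\cite{NRS} in which $\alpha$ is fixed, the sums of $X$ and $Y$ differ, or some $y_j$ are zero.

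\subsection{Rounding for the Slated Stock Size Problem}\label{sec:slated}

In the {\em slated stock size problem}, each position is reserved in advance for an $x$-job or for a $y$-job, in an arbitrary pattern. Both $X$ and $Y$ may be permuted, and the objective is again the difference between the largest and the smallest prefix weight. The relaxation has one doubly stochastic matrix for $X$ and one for $Y$, and it minimizes $\beta-\alpha$ subject to all fractional prefix weights lying in $[\alpha,\beta]$.

Apply Algorithm~\ref{alg:round} separately to the two matrices of an optimal solution. By Lemma~\ref{lem:round}, in any prefix the sum of the $x$-jobs grows by an amount in $[0,\mu_x]$ and the sum of the $y$-jobs by an amount in $[0,\mu_y]$. All prefix weights then lie in $[\alpha-\mu_y,\beta+\mu_x]$, so the solution has value at most $\OPT+\mu_x+\mu_y\le3\,\OPT$.

\section{Conclusions}

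Each of the two main theorems of Newman, R\"oglin and Seif follows from a greedy rule with a short analysis, and for the alternating stock size problem the simpler algorithm also has the better guarantee. It would be interesting to lower its ratio from $5/3$ to the $3/2$ that is known without alternation. For the gasoline problem we match the known ratio of $2$, and we leave open whether it can be improved.

\begin{thebibliography}{KKRW98}

\bibitem[DT98]{DT}
J.-C. Deville and Y.~Till\'e.
Unequal probability sampling without replacement through a splitting method.
{\em Biometrika}, 85(1):89--101, 1998.

\bibitem[FS76]{FS}
R.~W. Floyd and L.~Steinberg.
An adaptive algorithm for spatial greyscale.
{\em Proceedings of the Society for Information Display}, 17(2):75--77, 1976.

\bibitem[Gra66]{Gra}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
{\em Bell System Technical Journal}, 45(9):1563--1581, 1966.

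\bibitem[HLP52]{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
{\em Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[KKRW98]{KKRW}
H.~Kellerer, V.~Kotov, F.~Rendl, and G.~J. Woeginger.
The stock size problem.
{\em Operations Research}, 46(3):S1--S12, 1998.

\bibitem[Lov79]{Lov}
L.~Lov\'asz.
{\em Combinatorial Problems and Exercises}. North-Holland, 1979.

\bibitem[Mag26]{Mag}
B.~Maga.
The planar Gates of Hell problem via recursive matrix sparsification.
arXiv:2612.02393, 2026.

\bibitem[NANR26]{NANR}
H.~Nikoleit, A.~Anand, A.~M. Naredla, and H.~R\"oglin.
The art of being difficult: Combining human and AI strengths to find adversarial instances for heuristics.
arXiv:2601.16849, 2026.

\bibitem[NRS16]{NRS}
A.~Newman, H.~R\"oglin, and J.~Seif.
The alternating stock size problem and the gasoline puzzle.
In {\em 24th Annual European Symposium on Algorithms (ESA)}, LIPIcs 57, pages 71:1--71:16, 2016. Full version: arXiv:1511.09259.

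\end{thebibliography}

\end{document}
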